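\documentclass[11pt,a4paper]{article}
\usepackage[top=20mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\hat\sigma_{\rm SPS}}
\newcommand{\sD}{\hat\sigma_{\rm DPS}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\begin{center}
{\Large The onset of two-ladder exchange in Mueller-Navelet jet production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

At very high energy, QCD cross-sections receive large logarithmic corrections,
which are resummed by the Balitsky-Fadin-Kuraev-Lipatov (BFKL)
equation~\cite{BFKL}. Mueller and Navelet~\cite{MN} showed how to probe them in
hadron collisions, by tagging two jets of comparable transverse momenta at a
large rapidity separation $Y$. The gluon ladder exchanged between the jets
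raises the cross-section and weakens their azimuthal
correlation~\cite{azimuth}. This single parton scattering (SPS) mechanism is
known at next-to-leading logarithmic (NLL) accuracy~\cite{CSSW}. With the
renormalization scale fixed by the Brodsky-Lepage-Mackenzie procedure, it
describes the correlations measured by CMS at 7~TeV~\cite{DSWprl}.

Duclou\'e, Szymanowski and Wallon~\cite{DSWnote} drew attention to a second
mechanism, a double parton scattering (DPS) in which each jet has its own
ladder. They expected it to dominate at asymptotic energies and asked where it
catches up with a single ladder. The existing estimates~\cite{MS,DSWdps} use
the ansatz $\sigma_{\rm DPS}=\sigma_{\rm fwd}\sigma_{\rm bwd}/\sigma_{\rm eff}$,
since the joint distribution of a collinear parton and a small-$x$ gluon was
not available. They depend on a fitted $\sigma_{\rm eff}$ and on a model of the
gluon density. For 10~GeV jets at 14~TeV, ref.~\cite{DSWdps} finds a DPS to SPS
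ratio anywhere between about $1\%$ and almost one.

The two partons taken from one proton can also come from a perturbative
splitting~\cite{DOS}. Ryskin and Snigirev~\cite{RS} found in the double
logarithmic approximation that small-$x$ evolution can spread this contribution
over all splitting scales, and they advocated a BFKL treatment. Diehl, Gaunt
and Sch\"onwald~\cite{DGS} observed a similar flattening under collinear
evolution. Related correlations in the dipole cascade were studied in
refs.~\cite{HM,FGLS}, and multiple exchanges in Mueller-Navelet jets were
discussed in refs.~\cite{BSV,IKT}.

In this note we compute the two-ladder contribution without the
$\sigma_{\rm eff}$ ansatz. We work at leading logarithmic (LL) accuracy with a
fixed coupling. As in refs.~\cite{DSWnote,DSWdps}, this contribution is the one
in which the two ladders are separate colour singlets and do not interact. We
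show that it is dominated by ladders emitted by the tagged partons themselves,
so that it is of leading twist and has no free parameter. Let $C_1,C_2$ be the
Casimirs of these partons, and set
\[
\cC=\frac{C_1C_2}{N_c^2-1}\,,\qquad \ab=\frac{\as N_c}{\pi}\,,\qquad
\omega_P=4\ab\ln2\,.
\]
For jets harder than $E$ and a proton of size $R$, in the limit
$\ln^2(E^2R^2)\gg\ab Y\gg1$, we find
\begin{equation}
\cR\equiv\frac{\sD}{\sS}\simeq\frac{8\sqrt2}{7\zeta(3)}\,\as^2\,\cC\,
\frac{e^{\omega_PY}}{\ab Y}\,.
\label{main}
\end{equation}
We also obtain $\sD$ as a single Mellin integral, its dependence on $R$ for any
ratio of $\ln^2(E^2R^2)$ to $\ab Y$, and the rapidity at which $\cR=1$. To our
knowledge these results are new.

\medskip
At fixed momentum fractions of the jets, the hadronic cross-section is a sum of
products of two parton densities with $\sS+\sD$. We require
$|\bv k_i|>E_i$, keep $\delta=\ln(E_1/E_2)$ fixed, and write $y=\ab Y$ and
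$\gamma=\frac12+i\nu$. The single ladder gives~\cite{MN}
\begin{equation}
\sS=\frac{2\as^2\cC}{E_1E_2}\int_{-\infty}^{\infty} d\nu\,
\frac{\cos(2\nu\delta)}{\nu^2+\frac14}\,e^{y\chi(\nu)}\,,
\label{sps}
\end{equation}
where
\[
\chi(\nu)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)
=\chi_0-D\nu^2+D_4\nu^4+O(\nu^6)\,,
\]
with $\chi_0=4\ln2$, $D=14\zeta(3)$ and $D_4=62\zeta(5)$.

For two ladders we start from the DPS factorization formula~\cite{DOS,DGS} in
impact parameter space. Let $\bv b$ be the transverse separation of the tagged
partons. Let $P_1(\bv b)$ be the probability that parton~1 receives a momentum
larger than $E_1$ from one ladder emitted by the opposite proton, and define
$P_2$ in the same way. Then
\begin{equation}
\sD=\int_{b>\kappa/E}d^2\bv b\;P_1(\bv b)\,P_2(-\bv b)\,,\qquad
E=\sqrt{E_1E_2}\,.
\label{dps}
\end{equation}
This formula holds at leading power in $1/(bE)$, and we evaluate $P_i$ to the
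same accuracy. The constant $\kappa$ cuts out the distances at which the two
scatterings cannot be separated~\cite{DGS}. It will drop out of the result.
Eq.~(\ref{dps}) starts at relative order $\as^2$ at fixed $y$, so it is not
contained in the LL or NLL single ladder.

The calculation of $P_1$ combines a jet vertex with the non-forward Green's
function. The positions $\bv x_{1,2}=\bv b\pm\bv r/2$ of parton~1 in the
amplitude and in its conjugate form a dipole (see e.g.\ ref.~\cite{IKT}). If
$N$ is the scattering amplitude of this dipole,
\begin{equation}
P_1(\bv b)=-\int_{|\bv k|>E_1}d^2\bv k\int\frac{d^2\bv r}{(2\pi)^2}\,
e^{-i\bv k\cdot\bv r}\,N\,.
\label{vertex}
\end{equation}
Take first as the source a colour singlet pair of partons of Casimir $C_2$,
placed at $\bv z_1$ and $\bv z_2$. Two-gluon exchange gives
\[
N_{\rm Born}=2\as^2\cC\,(\ell_1-\ell_2)^2\,,\qquad
\ell_i=\ln\frac{|\bv x_1-\bv z_i|}{|\bv x_2-\bv z_i|}\,.
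\]
Its LL evolution is a sum over even conformal spins $n$~\cite{Lipatov,NW},
whose $n=0$ term is
\begin{equation}
N=\frac{2\as^2\cC}{\pi^2}\int d\nu\,\frac{\nu^2e^{y\chi(\nu)}}{(\nu^2+\frac14)^2}
\int d^2\bv w
\left(\frac{|\bv x_1-\bv x_2|}{|\bv x_1-\bv w||\bv x_2-\bv w|}\right)^{2\gamma}
\left(\frac{|\bv z_1-\bv z_2|}{|\bv z_1-\bv w||\bv z_2-\bv w|}\right)^{2-2\gamma}.
\label{lipatov}
\end{equation}
We need the leading power at small $r$. In that limit the terms with $n\neq0$
are proportional to $e^{in\arg\bv r}$, and they vanish in eq.~(\ref{vertex}).

The $\bv w$ integral is a known sum of two hypergeometric terms~\cite{NP}.
Their leading coefficients follow from
\[
\int d^2\bv w\left(\frac{|\bv w_1-\bv w_2|}{|\bv w-\bv w_1||\bv w-\bv w_2|}
\right)^{2\beta}=\pi\,g(1-\beta)^2\,g(2\beta-1)\,|\bv w_1-\bv w_2|^{2-2\beta},
\qquad g(x)=\frac{\Gamma(x)}{\Gamma(1-x)}\,,
\]
continued analytically in $\beta$. Define
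\begin{equation}
d=\frac{|\bv b-\bv z_1||\bv b-\bv z_2|}{|\bv z_1-\bv z_2|}\,.
\label{dist}
\end{equation}
The region $|\bv w-\bv b|\sim r$ gives
$\pi g(1-\gamma)^2g(2\gamma-1)(r/d)^{2-2\gamma}$. The region
$|\bv w-\bv b|\gg r$ gives, after an inversion about $\bv b$, the same
expression with $\gamma\to1-\gamma$. The two contribute equally to the $\nu$
integral. Since $4\nu^2g(1-2\gamma)=g(2-2\gamma)$, we get
\begin{equation}
N=\as^2\cC\int\frac{d\nu}{2\pi}\,
\frac{2\,g(\gamma)^2\,g(2-2\gamma)}{\gamma^2(1-\gamma)^2}\,
e^{y\chi(\nu)}\left(\frac rd\right)^{2\gamma}.
\label{small}
\end{equation}
The operation~(\ref{vertex}) turns $r^{2\gamma}$ into
$4^\gamma\gamma\,g(\gamma)E_1^{-2\gamma}$. Therefore
\begin{equation}
P_1=\as^2\cC\,\frac{u(\ln d^2E_1^2)}{dE_1}\,,\qquad
u(t)=\int\frac{d\nu}{2\pi}\,p(\nu)\,e^{y\chi(\nu)-i\nu t}\,,\qquad
p=\frac{2\cdot4^\gamma g(\gamma)^3g(2-2\gamma)}{\gamma(1-\gamma)^2}\,.
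\label{prob}
\end{equation}
For real $\nu$, both $g(\gamma)$ and $g(2-2\gamma)/(2i\nu)$ have modulus one.
Hence
\begin{equation}
p(\nu)=\frac{8i\nu\,e^{i\phi(\nu)}}{(\nu^2+\frac14)^{3/2}}\,,\qquad
\phi(\nu)=t_*\nu+O(\nu^3)\,,\qquad t_*=2-2\gamma_E-10\ln2\,,
\label{phase}
\end{equation}
where $\phi$ is real and odd. In particular $u$ is real. An isolated parton at
the origin is obtained by taking $\bv z_1=0$ and $\bv z_2\to\infty$, which
gives $d=b$. We treat this case first and restore the rest of the proton
afterwards.

The normalization can be checked in two ways. At $y=0$, the pole of
eq.~(\ref{small}) at $\gamma=1$ gives $\as^2\cC\,r^2/b^2$, which is the angular
average of $N_{\rm Born}$ at small $r$. At first order in $y$, we have $p\to4$
and $\chi\simeq1/(1-\gamma)$ as $\gamma\to1$, so that for $bE_1\gg1$
\[
P_1\simeq\frac{4\as^2\cC\,y}{b^2E_1^2}
=\frac{\as C_2Y}{\pi^2b^2}\times\frac{4\pi\as^2\,C_1N_c}{(N_c^2-1)E_1^2}\,.
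\]
This is the density of soft gluons around parton~2, multiplied by the Born
cross-section for parton~1 to scatter on one of them. At this order
eq.~(\ref{dps}) is the usual double splitting integral $\int d^2\bv b/b^4$,
which is dominated by its cut-off. The resummation replaces $1/b^2$ by $1/b$ in
each probability. The integral then becomes logarithmic, and this is the origin
of eq.~(\ref{main}).

\medskip
To evaluate it we need the behaviour of $u$ at large $y$. We set
\[
U=y^{-3/2}e^{\chi_0y}\,,
\]
and write $\lesssim$ for an inequality up to a constant independent of $y$, $t$
and $ER$. The function $\chi$ is even, decreases strictly with $|\nu|$, and
behaves as $-2\ln|\nu|$ at infinity. Any region $|\nu|>\nu_0$ thus gives an
exponentially smaller contribution, and each power of $\nu$ under the integral
costs a factor $y^{-1/2}$. Replacing $p$ by $64i\nu$ and $\chi$ by
$\chi_0-D\nu^2$ gives the familiar diffusion profile at fixed impact
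parameter~\cite{Mueller,NW},
\begin{equation}
u_0(t)=\frac{16\,e^{\chi_0y}}{\sqrt\pi\,(Dy)^{3/2}}\;t\,e^{-t^2/(4Dy)}\,.
\label{gauss}
\end{equation}
For $|\nu|<\nu_0$ with $\nu_0$ small, this replacement changes the integrand by
at most a constant times $(\nu^2+y|\nu|^5)\,e^{y(\chi_0-D\nu^2/2)}$. Direct
integration and Parseval's identity give, uniformly in $t$,
\begin{equation}
|u-u_0|\lesssim U\,,\quad
\int dt\,(u-u_0)^2\lesssim U^2\sqrt y\,,\quad
|u'|\lesssim U\,,\quad
|u|\lesssim U\big[1+\min(|t|,\sqrt y)\big]\,.
\label{bounds}
\end{equation}

With $t=\ln b^2E^2$, eq.~(\ref{dps}) for isolated partons reads
\begin{equation}
\sD=\frac{\pi\as^4\cC^2}{E^2}\int_{\ln\kappa^2}^\infty dt\;
u(t+\delta)\,u(t-\delta)\,.
\label{tint}
\end{equation}
By eq.~(\ref{bounds}), moving the lower limit by a fixed amount changes the
integral by $O(U^2)$. The same is true if one adds to $u$ a power correction
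bounded by $Ue^{-\epsilon t}$ with $\epsilon>0$. We use this freedom to move
the lower limit to $t_*$.

Now write $u(t_*+s)=u_-(s)+u_+(s)$, where $u_-$ is odd and $u_+$ is even. By
eq.~(\ref{phase}), these two parts are obtained by replacing
$e^{i(\phi-t_*\nu)}$ by $\cos(\phi-t_*\nu)$ and by $i\sin(\phi-t_*\nu)$
respectively. Their Fourier amplitudes therefore vanish as $\nu$ and as
$\nu^4$, and their $L^2$ norms obey
\[
\|u_-\|^2\lesssim y^{-3/2}e^{2\chi_0y}\,,\qquad
\|u_+\|^2\lesssim y^{-9/2}e^{2\chi_0y}\,.
\]
The products $u_\pm(s+\delta)u_\pm(s-\delta)$ are even in $s$, while the sum of
the two mixed products is odd. The integral over $s>0$ thus equals half of the
integral over the whole line, up to a term bounded by
$2\|u_-\|\,\|u_+\|=O(U^2)$. On the whole line Parseval's identity applies, and
the phase $\phi$ cancels. We arrive at the two-ladder counterpart of the
Mueller-Navelet formula~(\ref{sps}),
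\begin{equation}
\sD=\frac{16\,\as^4\cC^2}{E_1E_2}\left[\int_{-\infty}^\infty d\nu\,
\frac{\nu^2\cos(2\nu\delta)}{(\nu^2+\frac14)^3}\,e^{2y\chi(\nu)}
+O\!\left(\frac{e^{2\chi_0y}}{y^3}\right)\right].
\label{closed}
\end{equation}
The remainder contains all the dependence on $\kappa$, and it is of relative
order $y^{-3/2}$.

Expanding eqs.~(\ref{sps}) and~(\ref{closed}) around $\nu=0$ gives
\begin{align}
\sS&=\frac{8\sqrt\pi\,\as^2\cC}{E^2}\,\frac{e^{\chi_0y}}{(Dy)^{1/2}}
\left[1-\frac1{Dy}\Big(2+\delta^2-\frac{3D_4}{4D}\Big)+O(y^{-2})\right],
\label{spsas}\\
\sD&=\frac{128\sqrt{2\pi}\,\as^4\cC^2}{E^2}\,\frac{e^{2\chi_0y}}{(Dy)^{3/2}}
\left[1-\frac1{Dy}\Big(9+\frac{3\delta^2}2-\frac{15D_4}{8D}\Big)
+O(y^{-3/2})\right].
\label{dpsas}
\end{align}
Their ratio is
\begin{equation}
\cR=16\sqrt2\,\as^2\cC\,\frac{e^{\chi_0y}}{Dy}
\left[1-\frac1{Dy}\Big(7+\frac{\delta^2}2-\frac{9D_4}{8D}\Big)
+O(y^{-3/2})\right].
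\label{ratio}
\end{equation}
This is eq.~(\ref{main}) for isolated partons, together with its first
correction.

The growth in eq.~(\ref{dpsas}) is faster, by a factor $y^{3/2}$, than that of
double pomeron exchange between two colourless dipoles~\cite{MP,Mueller}. The
reason can be read from eq.~(\ref{dist}). Far from a neutral source $d$ grows
as $b^2$, so that the impact parameter integral of two ladders converges
quickly. A tagged parton carries an open colour charge, for which $d=b$, and
the whole range $0<t\lesssim\sqrt y$ contributes.

\medskip
In a proton this charge is screened by the other partons, which also emit
ladders of their own. We now include both effects, keeping the LL kernel. We
take $E_1=E_2=E$, since a fixed $\delta$ changes only the constants in the
error terms.

We describe each proton as a statistical mixture of colour singlet
configurations. The tagged parton is at $\bv z_0=0$, and a bounded number of
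spectators are at $R\le|\bv z_j|\le KR$. We assume that the probability density
for the position of each spectator is at most $K/R^2$. Here $K$ is any fixed
number, on which the constants below may depend. Nothing else is assumed about
the positions or colours of the spectators.

Let $\lambda_{ij}$ be the expectation value of $-T_i\cdot T_j$ in a
configuration, where $T_i$ are the colour generators. Colour neutrality gives,
for the proton containing parton~2,
\[
\Big\langle\Big(\sum_iT_i\ell_i\Big)^2\Big\rangle
=\sum_{i<j}\lambda_{ij}(\ell_i-\ell_j)^2\,,\qquad
\sum_{j\ge1}\lambda_{0j}=C_2\,.
\]
The Born amplitude is thus a sum over pairs of partons. The evolution is
linear, so eq.~(\ref{prob}) becomes
\begin{equation}
P_1(\bv b)=\frac{\as^2C_1}{N_c^2-1}\,
\overline{\sum_{i<j}\lambda_{ij}F(d_{ij})}\,,\qquad
F(d)=\frac{u(\ln d^2E^2)}{dE}\,.
\label{proton}
\end{equation}
The bar denotes the average over configurations, and $d_{ij}$ is the
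distance~(\ref{dist}) for the pair $ij$. We set
\[
T=\ln E^2R^2\,,\qquad L=\min(T,\sqrt y)\,,
\]
and take both $T$ and $y$ large, with an arbitrary ratio. From
eq.~(\ref{bounds}), for every $d$,
\begin{equation}
|F(d)|\lesssim\frac{UL}{ER}\,m(d)\,,\qquad
m(d)=\frac Rd\Big(1+\Big|\ln\frac dR\Big|\Big)\,.
\label{Fbound}
\end{equation}
For $1/E\lesssim d\lesssim R$ the same bounds give the sharper estimates
$|F|\lesssim UL/(Ed)$ and $|F'|\lesssim UL/(Ed^2)$.

Consider first the region $b>R/2$. We have $m\lesssim1+(R/d)^{3/2}$ and
$d_{ij}^{-1}\le|\bv b-\bv z_i|^{-1}+|\bv b-\bv z_j|^{-1}$. The singularity
$|\bv b-\bv z_j|^{-3/2}$ is integrable over $\bv z_j$, so the average of
$m(d_{ij})$ is bounded. For $b>2KR$ we have in addition
$d_{ij}\ge b^2/(8KR)$, and hence $m\lesssim(R/b)^{3/2}$. The square of the
averaged $m$ therefore has an integral of order $R^2$. This region contributes
$O(\as^4U^2L^2/E^2)$ to eq.~(\ref{dps}).

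Consider next the region $\kappa/E<b<R/2$. A pair of spectators has
$d_{ij}\ge R/(8K)$, so that $m\lesssim1$. A pair containing the tagged parton
has $d_{0j}=b\,[1+O(b/R)]$. The bound on $F'$ and the sum rule for
$\lambda_{0j}$ then give
\[
P_1=\as^2\cC\left[F(b)+O\Big(\frac{UL}{ER}\Big)\right],
\]
and likewise for $P_2$. Since $|F(b)|\lesssim UL/(Eb)$, the terms of $P_1P_2$
which contain a remainder again integrate to $O(\as^4U^2L^2/E^2)$. What is left
is the integral~(\ref{tint}), cut off at $t=T-\ln4$.

Moving its limits to $0$ and $T$ changes that integral by $O(U^2L^2)$. On
$[0,T]$, eqs.~(\ref{gauss}) and~(\ref{bounds}) give
$\|u-u_0\|^2\lesssim U^2L$ and $\|u_0\|^2\lesssim U^2L^3$. By the Schwarz
inequality, replacing $u^2$ by $u_0^2$ costs another $O(U^2L^2)$. The integral
of $u_0^2$ is elementary, and it is bounded below by a constant times $U^2L^3$.
We conclude that
\begin{equation}
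\sD=\frac{128\sqrt{2\pi}\,\as^4\cC^2}{E^2}\,\frac{e^{2\chi_0y}}{(Dy)^{3/2}}\,
H\!\left(\frac{T}{\sqrt{2Dy}}\right)\left[1+O\Big(\frac1L\Big)\right],\qquad
H(\tau)={\rm erf}\,\tau-\frac{2\tau}{\sqrt\pi}\,e^{-\tau^2}.
\label{full}
\end{equation}
For $T\gg\sqrt y$ we have $H\to1$, which establishes eq.~(\ref{main}) for
protons. For $T\ll\sqrt y$ the result is
\[
\sD\simeq\frac{256}{3}\,\frac{\as^4\cC^2}{E^2}\,
\frac{\ln^3(E^2R^2)}{(Dy)^3}\,e^{2\chi_0y}\,.
\]
In every case the spectators enter the leading term only through the logarithm
$T$. The distances $b\sim R$, which are the ones that $\sigma_{\rm eff}$
parametrizes, belong to the $O(1/L)$ correction. The sum over parton species is
immediate: in the hadronic ratio, each $C_i$ in eq.~(\ref{main}) is replaced by
$\sum_aC_a^2f_a/\sum_aC_af_a$, where $f_a$ are the parton densities of the
corresponding proton.

\medskip
We can now answer the question of ref.~\cite{DSWnote}. Setting $\cR=1$ in
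eq.~(\ref{main}), the two contributions are equal at a rapidity $Y_\times$
given, for $\as\to0$, by
\begin{equation}
\omega_PY_\times=-W_{-1}\big(-c\,\as^2\cC\big)+o(1)
=\ln\frac1{c\,\as^2\cC}+\ln\ln\frac1{\as^2}+o(1)\,,\qquad
c=\frac{32\sqrt2\,\ln2}{7\zeta(3)}\approx3.73\,,
\label{cross}
\end{equation}
where $W_{-1}$ is the lower real branch of the Lambert function. The condition
$T\gg\sqrt y$ is met in this limit. Indeed $T$ is of order $1/\as$ when $\as$
is the coupling at the jet scale, whereas $y$ is of order $\ln(1/\as)$. The
crossover thus depends on the jet momenta only through $\as$, and not at all on
$\sigma_{\rm eff}$. Softer jets help by increasing $Y$ and $\as$, but there is
no twist suppression to overcome.

The first logarithm in eq.~(\ref{cross}) is the usual estimate for the onset of
unitarity corrections~\cite{Mueller,IKT}. The second term separates the two
phenomena. By eqs.~(\ref{prob}) and~(\ref{bounds}), $P_i\lesssim\as^2U$ for all
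$b>\kappa/E$, and at the crossover $\as^2U$ is of order $y^{-1/2}$. There is
therefore a window
\[
y\ll\as^2e^{\chi_0y}\ll y^{3/2}
\]
in which two ladders dominate over one while both scattering probabilities are
still small.

The azimuthal correlations are affected as well. The dipole amplitude is even
in $\bv r$, so at fixed $\bv b$ the distribution of each jet is even in
$\bv k_i$. Two ladders then contribute to no odd harmonic of the angle
$\varphi$ between the jets, and
\[
\langle\cos n\varphi\rangle
=\frac{\langle\cos n\varphi\rangle_{\rm SPS}}{1+\cR}\qquad(n\ \text{odd})\,.
\]
This dilution was obtained in ref.~\cite{DSWdps} by assuming uncorrelated jets.
For odd $n$ that assumption is not needed, and $\cR$ is now a calculated
quantity.

For $\as=0.15$, the Lambert function in eq.~(\ref{cross}) gives
$Y_\times\approx9$, $12$ and $14$ for gluon-gluon, quark-gluon and quark-quark
collisions. These values only indicate a scale and are not predictions for the
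LHC. At such rapidities the remainder in eq.~(\ref{closed}) need not be small,
and NLL corrections lower the intercept considerably. We have also left out, as
earlier estimates did, the interactions between the ladders, their interference
with single exchange, and the absorptive corrections to a ladder which joins
the two jets. Such a ladder already falls as $1/b^2$, so we do not expect its
corrections to share the $y^{3/2}$ enhancement, but we have not proved this.
The natural next step is to compute the probability~(\ref{prob}) at NLL
accuracy, which would bring the two-ladder contribution to the same level as
the single ladder.

\end{document}
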